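\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Reeb chords and simple homotopy via general position]
{Reeb chords and the simple homotopy type of a filling via general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an exact Lagrangian filling of a closed chord-generic Legendrian
submanifold in the contactisation of a Liouville manifold. Dimitroglou Rizell
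and Golovko proved that the twisted Morse complex of $L$ is homotopy
equivalent to a complex generated by the Reeb chords, and that the equivalence
is simple when $L$ is spin and has Maslov number zero. We give a proof which
uses neither bifurcation analysis nor the singularity theory of one-parameter
families. Their place is taken by a dimension count: during a generic isotopy,
intersection points cross the codimension-one skeleton of $L$ one at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A Legendrian submanifold of a contactisation which bounds an exact Lagrangian
$L$ must have many Reeb chords. Seidel's isomorphism bounds their number from
below by the total Betti number of $L$; see \cite[Section 1.3]{DRG} for the
history. Dimitroglou Rizell and Golovko \cite{DRG} refined this isomorphism to
a simple homotopy equivalence. Combined with Damian's realisation theorem
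\cite{Da}, their result replaces the Betti numbers by the stable Morse number.

The difficulty lies in showing that a Hamiltonian isotopy creates no Whitehead
torsion in the Floer complex. The existing proofs examine the moments at which
an intersection point degenerates. Our purpose is to show that these moments
need not be examined. It is enough to know where on $L$ the intersection
points lie.

\subsection{Results}
Let $(P,\theta)$ be a $2n$-dimensional Liouville manifold which is cylindrical
outside a compact set, and equip $P\times\R$ with the contact form
$\alpha=dz+\theta$. We write the symplectisation as
\[ X=\bigl((0,\infty)\times P\times\R,\ d(r\alpha)\bigr). \]
Let $\Lambda\subset P\times\R$ be a closed chord-generic Legendrian
submanifold, and let $L\subset X$ be a connected exact Lagrangian filling of
$\Lambda$, with fundamental group $\pi$ and Maslov number $\mu$. Denote by
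$\cQ_i(\Lambda)$ the set of Reeb chords $c$ of degree
$|c|=\CZ(c)-1=i\in\Z/\mu\Z$.

Take a Morse function $f\colon L\to\R$ with $df(\partial_r)>0$ outside a
compact set. Its Morse complex is graded by the Morse index and counts
negative gradient lines, for a Morse--Smale metric whose gradient points
outwards on the end.

\begin{thm}[{\cite[Theorem 1.1]{DRG}}]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] If $L$ is spin and $\mu=0$, then $CM_\bullet(L,f;\Z[\pi])$ is simple
homotopy equivalent to a based complex
$(\Z[\pi]\langle\cQ_{n-\bullet}(\Lambda)\rangle,\partial)$.
\item[(ii)] In general, let $G$ be a quotient of $\pi$. Let $R=\Z_2$ or, if
$L$ is spin, any unital commutative ring. Then $CM_\bullet(L,f;R[G])$ is
homotopy equivalent, as a $\Z/\mu\Z$-graded complex of $R[G]$-modules, to a
complex $(R[G]\langle\cQ_{n-\bullet}(\Lambda)\rangle,\partial)$.
\end{itemize}
\end{thm}

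As in \cite{DRG}, both sides will be Floer complexes of $L$. Part (i) then
comes down to the following form of Sullivan's invariance theorem \cite{Su},
which is quoted in \cite{DRG} and proved here. The notation is that of
Section~\ref{sec:floer}.

\begin{thm}\label{thm:inv}
If $L$ is spin and $\mu=0$, then the complexes $CF_\bullet(H,J)$ of any two
regular pairs in $\cH\times\cJ$ are simple homotopy equivalent.
\end{thm}

The idea is as follows. Triangulate $L$. Having two intersection points on the
codimension-one skeleton is a condition of codimension two, so a generic path
avoids it. At every moment, all intersection points therefore lie in an open
set $U\subset L$ with contractible components. Strips of small energy have
their boundary in $U$ and do not see $\pi$. Hence the continuation map of a
short step is block triangular with integer diagonal blocks, and such a map
has no torsion.

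\subsection{Previous proofs of simple homotopy invariance}
Sullivan \cite{Su} stabilises the isotopy and determines how the moduli spaces
change at each handle-slide and each birth or death. Abouzaid and Kragh
\cite{AK} found a much shorter argument based on the action filtration; see
also Kim \cite{Ki}. There a generic isotopy is cut into short steps, and
births and deaths are treated as a separate case. The simplest proof known to
us, and the closest to ours, is that of P\"oder Balkest\aa hl \cite{PB} for
periodic orbits. It takes a generic path along which every Hamiltonian,
degenerate or not, has finitely many orbits. It then splits the associated
graded complexes into summands, one for each orbit, and shows that the
summands are defined over $\Z$.

We take the use of the action filtration from \cite{AK}, and the zero-energy
compactness argument leading to integer matrices from \cite{PB}. What is new
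is the condition in Definition~\ref{def:lift} and the dimension count in
Lemma~\ref{lem:path}. They remove two ingredients. The first is the
description of the degenerate points of a generic one-parameter family, on
which all of the above proofs rely. Our degenerate points need not even be
isolated, and our genericity condition involves no derivatives of the isotopy.
The second is the decomposition of the complexes around individual degenerate
points. In addition, by working in $P\times\R^2$ we replace the SFT compactness
and monotonicity arguments used in \cite{DRG} by the maximum principle.

The two ends of the isotopy are treated by known methods, for which we give
proofs. The wrapping in Section~\ref{sec:wrap} is that of \cite{DRG}, and the
comparison with Morse theory in Section~\ref{sec:morse} is Floer's \cite{Fl}.
From Floer theory we quote only the construction of the complex and of its
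continuation maps.

We also mention that Fredrich \cite{Fr} has recently obtained stable Morse
bounds in Liouville manifolds from generating functions. That result concerns
compact Lagrangians, under hypotheses on polarisations and fundamental groups,
and does not cover Theorem~\ref{thm:main}.

\section{Preliminaries}

\subsection{The filling inside a Liouville manifold}\label{sec:liouville}
After rescaling $r$, we may assume that
$L\cap\{r\ge1\}=[1,\infty)\times\Lambda$, and that $df(\partial_r)>0$ and
$dr(\grad f)>0$ on this set. The projection of $L$ to $P\times\R$ is compact.
Fix $S>\max_Lz-\min_Lz$, and let $B\subset P\times\R$ be the compact set swept
out by this projection under the translations $z\mapsto z+a$, $0\le a\le S$.

Recall that the complement of the core in a Liouville manifold $(W,\lambda)$
has the form $((0,\infty)\times Y,\rho\alpha_Y)$ with $Y$ closed. The
\emph{radial coordinate} $\rho$, extended by zero over the core, may be
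multiplied by any positive function on $Y$. The following construction is
standard.

\begin{lem}\label{lem:W}
There is an open symplectic embedding of $X$ into a Liouville manifold
$(W,\lambda)$ which is a homotopy equivalence, and for which $\lambda=r\alpha$
and $\rho=r$ near $(0,\infty)\times B$.
\end{lem}

\begin{proof}
Let $\psi_r$ be the Liouville flow of $P$ at time $\log r$. The map
$(r,p,z)\mapsto(\psi_r(p),r,z)$ identifies $X$ with the subset $\{y>0\}$ of
$W=P\times\R^2_{y,z}$, and it pulls $\theta+y\,dz$ back to $r\alpha$. Choose a
function $b(z)$ with $0\le b'\le\frac12$, which vanishes near $\{0\}\cup z(B)$
and has $b'=\frac12$ for large $|z|$. Put
\[ \lambda=\theta+y\,dz-d(y\,b(z)). \]
The Liouville field of the factor $\R^2$ is
$y(1-b')\partial_y+b\,\partial_z$. It is complete and points out of all large
discs. So $W$ is a product of Liouville manifolds, and hence is one itself.

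For $q$ near $B$ we have $\lambda=r\alpha$ along the ray
$(0,\infty)\times\{q\}$, which is thus an entire Liouville trajectory going to
infinity. The ratio $r/\rho$ is constant on each such ray. Multiply $\rho$ by a
positive function on $Y$ which agrees with this ratio near the image of $B$.
\end{proof}

From now on we work in $W$, write $r$ for its radial coordinate, and put
$\omega=d\lambda$ and $W^\circ=\{r<3\}$. Hamiltonian vector fields are defined
by $\omega(\cdot,X_H)=dH$, and $\phi_H^t$ denotes the flow. For $H=h(r)$ with
$0\le h'\le S$ we have
\begin{equation}\label{eq:flow}
\phi^t_H(r,p,z)=(r,p,z+t\,h'(r)),\qquad (r,p,z)\in L,\quad t\in[0,1].
\end{equation}

\subsection{The Floer complex with twisted coefficients}\label{sec:floer}
Let $\epsilon>0$ be smaller than $S$ and than the length of every Reeb chord.
Fix a compatible almost complex structure $J_\infty$ on $\{r\ge2\}$ which is
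invariant under the Liouville flow and satisfies $dr\circ J_\infty=-\lambda$.
Let $\cH$ be the space of Hamiltonians $[0,1]\times W\to\R$ equal to
$\epsilon r$ outside $W^\circ$. Let $\cJ$ be the space of $t$-dependent
compatible almost complex structures equal to $J_\infty$ outside $W^\circ$.
Both carry the $C^\infty$-topology.

A \emph{chord} of $H\in\cH$ is a trajectory $x\colon[0,1]\to W$ of $X_H$ with
both endpoints on $L$. (Reeb chords will always be called by their full name.)
By \eqref{eq:flow} the chords lie in $W^\circ$, and they form a compact set. We
call $H$ \emph{non-degenerate} if $\phi^1_H(L)$ is transverse to $L$. This is
an open condition, and it implies that there are finitely many chords.

Extend a primitive of $\lambda|_L$ to a function $\kappa$ on $W$ such that
$d\kappa=\lambda$ on all of $TW|_L$. The action of a path $x$ is
\[ \cA_H(x)=\int_0^1H(t,x(t))\,dt-\int x^*\lambda+\kappa(x(1))-\kappa(x(0)). \]

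A \emph{homotopy} is a smooth family $(H^s,J^s)\in\cH\times\cJ$, $s\in\R$,
equal to $(H^\pm,J^\pm)$ for $\pm s\gg0$. Constant families are included. A
\emph{strip} from $x^-$ to $x^+$ is a solution
$u\colon\R\times[0,1]\to W$ of
\[ \partial_su+J^s(\partial_tu-X_{H^s})=0,\qquad u(\R\times\{0,1\})\subset L, \]
which converges to chords $x^\pm$ of $H^\pm$ as $s\to\pm\infty$.
Differentiating the action along $u$ shows that the energy
$E(u)=\iint|\partial_su|^2$ satisfies
\begin{equation}\label{eq:energy}
0\le E(u)\le\cA_{H^-}(x^-)-\cA_{H^+}(x^+)+\Delta,
\qquad\Delta:=\int_\R\max|\partial_sH^s|\,ds .
\end{equation}
A homotopy is \emph{close to} a pair $(H_*,J_*)$ if it is $C^\infty$-close to
the constant homotopy, uniformly in $s$, and $\Delta$ is small.

Let $\Bbbk=\Z$ if $L$ is spin, in which case we use one spin structure on both
boundary components, and let $\Bbbk=\Z_2$ otherwise. We use the following
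foundations of exact Floer theory. See \cite[Sections 8, 11 and 12]{Se},
together with \cite[Section 7]{AS} for the maximum principle and
\cite[Chapter 8]{FOOO} for orientations.

\begin{itemize}
\item[(F1)] All strips lie in $\{r\le3\}$. By exactness there is no bubbling.
So a sequence of strips of bounded energy, whose equations converge in
$C^\infty_{\mathrm{loc}}$, has a subsequence converging in
$C^\infty_{\mathrm{loc}}$ to a solution of the limiting equation.

\item[(F2)] Call $(H,J)$ \emph{regular} if $H$ is non-degenerate and all its
strips are transversely cut out. Regular pairs are dense. For such a pair, the
count of strips which are rigid up to translation defines a differential on
the free $\Bbbk$-module generated by the chords.

\item[(F3)] The complexes of two regular pairs are related by continuation
maps $\Phi$ and $\Psi$ in the two directions, with chain homotopies from
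$\Psi\Phi$ and $\Phi\Psi$ to the identities. These four maps count strips for
arbitrarily small perturbations of the following homotopies: an interpolation
between the pairs, its reverse, their concatenations, and deformations of the
concatenations to constant homotopies. In particular, when both pairs are
close to some $(H_*,J_*)$, all these homotopies can be taken close to
$(H_*,J_*)$.
\end{itemize}

To twist the coefficients, take as generators the chords $x$ together with a
lift of $x(0)$ to the universal cover $\widetilde L$, and let a strip $u$
transport the lift along $u(\cdot,0)$. The homotopy class of this path is
preserved under deformation and breaking of strips, so (F2) and (F3) remain
valid. We obtain a complex $CF_\bullet(H,J)$ of free $\Bbbk[\pi]$-modules.
Choosing a lift and an orientation for each chord gives a basis, whose
elements are well defined up to factors in $\pm\pi$.

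\subsubsection{The grading convention}
Let $x$ be a non-degenerate chord and put $V_t=d\phi_H^t(T_{x(0)}L)$. We form a
loop of Lagrangian planes in three steps. First follow $V_t$. Then rotate
positively to $T_{x(1)}L$, that is, follow $e^{\vartheta I}V_1$ for
$\vartheta$ from zero to a right angle, where $I$ is a compatible complex
structure with $IV_1=T_{x(1)}L$. Finally follow $TL$ along a capping path in
$L$ from $x(1)$ to $x(0)$. Let $\CZ(x)$ be the Maslov index of this loop, and
set
\[ |x|=n+1-\CZ(x)\in\Z/\mu\Z. \]
Here $\mu$ generates the image of the Maslov class on $H_2(W,L)=H_2(X,L)$. As
usual, one fixes a reference loop with a trivialisation of $TW$ for each class
in $H_1(W,L)$, constant for the zero class. The capping path is chosen to give
a loop homologous to the reference loop, and the trivialisation is extended
over a surface between the two. With this grading the differential has degree
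$-1$ and continuation maps have degree $0$.

The index $\CZ(c)$ of a Reeb chord is given by the same recipe and the same
reference loops. One takes for $V_t$ the translates of
$\R\partial_r\oplus T_{c(0)}\Lambda$ along $c$, and rotates inside $\ker\alpha$
only. For a capping path in $\Lambda$ this is the definition of \cite{EES}.

We need one computation, which is immediate for $m=1$ and follows in general
by diagonalising. For an invertible real symmetric $m\times m$ matrix $M$,
close up the path $\{v+itMv:v\in\R^m\}$, $t\in[0,1]$, by the positive rotation
to $\R^m$. This loop has
\begin{equation}\label{eq:model}
\text{Maslov index}=\text{number of positive eigenvalues of }M.
\end{equation}

\subsection{Simple homotopy theory}
A homotopy equivalence of finite based $\Z$-graded complexes over $\Z[\pi]$ is
\emph{simple} if its mapping cone has zero torsion in $\Wh(\pi)$. This is
unaffected by multiplying basis elements by elements of $\pm\pi$, and
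compositions of simple equivalences are simple; see \cite{Wh,Mi}. We use the
following well-known criterion; compare \cite[Section 2]{AK} and \cite{PB}.

\begin{lem}\label{lem:alg}
Let $\Phi\colon C\to C'$ be a homotopy equivalence, and assign an integer
\emph{level} to each basis element of $C$ and $C'$. Suppose that the two
differentials, $\Phi$, a homotopy inverse and the two chain homotopies do not
raise the level, and that their matrix entries between elements of equal level
lie in $\Z$. Then $\Phi$ is simple.
\end{lem}

\begin{proof}
The diagonal blocks of level $i$ form a homotopy equivalence $\Phi_i$ of based
complexes over $\Z$. The cone of $\Phi$ is filtered by based subcomplexes with
quotients $\Z[\pi]\otimes_\Z\operatorname{Cone}(\Phi_i)$. These are acyclic,
and their torsion vanishes because $\Wh(1)=0$. Torsion is additive in based
short exact sequences of acyclic complexes \cite[Theorem 3.1]{Mi}, and the
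claim follows.
\end{proof}

\section{The proof of Theorem~\ref{thm:inv}}

In this section $L$ is spin and $\mu=0$.

\begin{defn}\label{def:lift}
A Hamiltonian $H\in\cH$, possibly degenerate, is \emph{liftable} if all its
chords start in an open set $U\subset L$ whose components are simply
connected.
\end{defn}

A non-degenerate Hamiltonian is liftable, since we can take for $U$ a finite
union of disjoint balls.

\subsection{Invariance near a liftable Hamiltonian}

\begin{prop}\label{prop:local}
If $H_*$ is liftable and $J_*\in\cJ$, then all regular pairs in some
neighbourhood of $(H_*,J_*)$ have simple homotopy equivalent Floer complexes.
\end{prop}

\begin{proof}
Let $U$ be as in Definition~\ref{def:lift}.

\emph{Step 1. There is $\hbar>0$ such that, for every homotopy close enough to
$(H_*,J_*)$, each strip with $E(u)<\hbar$ has $u(\R\times\{0\})\subset U$.}

Otherwise there are strips $u_\nu$, for homotopies tending to $(H_*,J_*)$, with
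$E(u_\nu)\to0$ and $u_\nu(s_\nu,0)\notin U$. Translate so that $s_\nu=0$. By
(F1) a subsequence converges to a solution for $(H_*,J_*)$ of zero energy. This
is a chord of $H_*$ starting outside $U$, which is a contradiction.

\emph{Step 2. The set $T\subset\R$ of actions of chords of $H_*$ is compact and
has measure zero.}

This is the usual consequence of Sard's theorem; compare
\cite[Chapter 5]{HZ}. For $q\in L$ put $x_q(t)=\phi^t_{H_*}(q)$. If $\xi(t)$ is
the variation of $x_q$ induced by a variation of $q$, then the variation of
$\cA_{H_*}(x_q)$ is
\[ (d\kappa-\lambda)(\xi(1))-(d\kappa-\lambda)(\xi(0)). \]
This vanishes when $x_q(1)\in L$. So the compact set $T$ consists of critical
values of the smooth function $q\mapsto\cA_{H_*}(x_q)$ on $L$.

\emph{Step 3. The levels.}

By Step 2 there are $a_0<\dots<a_N$ outside $T$ with $T\subset(a_0,a_N)$ and
$a_i-a_{i-1}<\hbar/2$. Choose $0<\delta<\hbar/2$ such that every $a_i$ has
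distance more than $2\delta$ from $T$. If $H$ is close to $H_*$, then by
compactness each chord of $H$ is close to a chord of $H_*$. It therefore starts
in $U$, and its action lies in $(a_{i-1}+\delta,a_i-\delta)$ for some $i$. We
call $i$ its level. Fix a continuous section of $\widetilde L\to L$ over $U$,
and use it to lift the starting points of all chords.

Now take two regular pairs so close to $(H_*,J_*)$ that all homotopies used in
(F2) and (F3) satisfy Step 1 and have $\Delta<\delta$. Let $u$ be a strip for
any one of them. By \eqref{eq:energy}, the level of $x^+$ is at most that of
$x^-$. If the levels are equal, then \eqref{eq:energy} gives
$E(u)<\hbar/2+\delta<\hbar$. In that case $u(\cdot,0)$ stays in $U$, so it
carries the chosen lift of $x^-(0)$ to the chosen lift of $x^+(0)$. Its
contribution to the matrix entry is thus an integer. By Lemma~\ref{lem:alg},
the continuation map is simple.
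\end{proof}

\subsection{Crossing the skeleton one point at a time (the proof of
Theorem~\ref{thm:inv})}

\begin{lem}\label{lem:path}
Any two non-degenerate Hamiltonians $H_0,H_1\in\cH$ are joined by a path of
liftable Hamiltonians.
\end{lem}

\begin{proof}
Fix a smooth triangulation of the $(n+1)$-manifold $L$, and let $\Sigma$ be its
$n$-skeleton. A Hamiltonian is liftable as soon as at most one of its chords
starts on $\Sigma$. Indeed, if none does, take $U=L\setminus\Sigma$. If one
starts in an open simplex $e\subset\Sigma$, add the open star of $e$ to this
set. The components of $U$ are then this star and the remaining open top
simplices, all of which are contractible.

Put $H_\sigma=(1-\sigma)H_0+\sigma H_1$. For a time-dependent Hamiltonian $K$
vanishing outside $W^\circ$, the isotopy $\phi_K^t\circ\phi^t_{H_\sigma}$ is
generated by
\[ H^K_\sigma=K+H_\sigma\circ(\phi_K^t)^{-1}\in\cH. \]
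For each pair of open simplices $e,e'\subset\Sigma$, possibly equal, consider
the map
\[ (\sigma,q,q')\longmapsto
\bigl(\phi_K^1\phi^1_{H_\sigma}(q),\ \phi_K^1\phi^1_{H_\sigma}(q')\bigr)
\in W\times W, \]
defined for $\sigma\in[0,1]$ and distinct points $q\in e\cap W^\circ$,
$q'\in e'\cap W^\circ$. If two chords of some $H_\sigma^K$ start on $\Sigma$,
then one of these maps meets $L\times L$.

The two image points are distinct points of $W^\circ$. By varying $K$ we can
move them independently in arbitrary directions: compose $\phi_K^t$ with the
flow of a function supported near one of them. By the transversality theorem,
all these maps are transverse to $L\times L$ for a residual set of $K$. Their
domains have dimension at most $2n+1$, while $L\times L$ has codimension
$2n+2$. So they miss $L\times L$, and every $H_\sigma^K$ is liftable.

Take such a $K$ which is small. Then the segments from $H_0$ to $H_0^K$ and
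from $H_1^K$ to $H_1$ consist of non-degenerate Hamiltonians, and they complete
the path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The space $\cJ$ is path connected. By Lemma~\ref{lem:path}, the two regular
pairs are thus joined by a path in $\cH\times\cJ$ whose Hamiltonians are
liftable. Cover this path by a finite chain of open sets given by
Proposition~\ref{prop:local}. By (F2), any two consecutive sets contain a
common regular pair.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}

We now drop the assumptions on $\mu$ and on spin structures, and identify the
two complexes in Theorem~\ref{thm:main} as Floer complexes.

\subsection{Wrapping}\label{sec:wrap}
Choose a smooth function $h$ with $0\le h'\le S$ which is constant near $0$ and
satisfies
\[ h'=S\ \text{ on }[\min\nolimits_Lr,1],\qquad h''<0\ \text{ on }(1,2),\qquad
h(r)=\epsilon r\ \text{ for }r\ge2 . \]

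\begin{prop}\label{prop:wrap}
The Hamiltonian $h(r)\in\cH$ is non-degenerate. Its chords $x_c$ correspond
bijectively to the Reeb chords $c$ of $\Lambda$, and $|x_c|=n-|c|$.
\end{prop}

\begin{proof}
By \eqref{eq:flow} and the choice of $S$ and $\epsilon$, no chord starts in
$\{r\le1\}$ or in $\{r\ge2\}$. A chord at a level $r\in(1,2)$ is the same as a
Reeb chord of length $h'(r)$. Every Reeb chord has length in $(\epsilon,S)$, so
it occurs at exactly one level.

Along $x_c$, use the symplectic splitting
$TW=\langle\partial_r,\partial_z\rangle\oplus\ker\alpha$. By \eqref{eq:flow},
\[ V_t=\R\bigl(\partial_r+t\,h''(r)\,\partial_z\bigr)\oplus T_{c(0)}\Lambda, \]
with the second summand translated along $c$. The plane $V_1$ is transverse to
$\R\partial_r\oplus T_{c(1)}\Lambda$, because $h''(r)\ne0$ and $\Lambda$ is
chord-generic. Since $h''(r)<0$, the first summand contributes zero to the
Maslov index by \eqref{eq:model}. Hence $\CZ(x_c)=\CZ(c)$, and
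$|x_c|=n+1-\CZ(c)=n-|c|$.
\end{proof}

\subsection{Identifying the Floer complex and the Morse
complex}\label{sec:morse}
The critical points of $f$, and the negative gradient lines leaving them, lie
in $\{r\le1\}$. Subtract a constant so that $f<r$ on $L\cap\{r\le2\}$. Then
replace $f$ by $(1-\beta(r))f+\beta(r)r$, where $\beta$ increases from $0$ to
$1$ on $[1,2]$. This preserves the condition $df(\partial_r)>0$ and does not
change the Morse complex.

Choose a $t$-independent $J\in\cJ$, equal to $J_\infty$ on $\{r\ge2\}$, such
that the metric $\omega(\cdot,J\cdot)$ induces the given metric on
$L\cap\{r\le1\}$. Extend $f$ to a function $F$ on $W$ with $dF(J\,TL)=0$ along
$L$ and $F=r$ outside $W^\circ$. These requirements are compatible, since
$dr(J\,TL)=-\lambda(TL)=0$ on $\{r\ge2\}$. Along $L$, the vector field
$\grad F=\grad f$ is then tangent to $L$, and $X_F=J\grad f$ is normal to $L$.

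The next result is due to Floer \cite{Fl} for a closed zero section and a
particular $J$. We prove it in the present setting by an argument modelled on
\cite{Fl} and \cite[Section 7]{SZ}.

\begin{prop}\label{prop:morse}
For small $\epsilon>0$ the pair $(\epsilon F,J)$ is regular, and
\[ CF_\bullet(\epsilon F,J)=CM_\bullet(L,f;\Bbbk[\pi]) \]
as based complexes graded by $\Z/\mu\Z$.
\end{prop}

\begin{proof}
Take a unitary connection $\nabla$ on $TW$ which restricts on
$TW|_L=TL\otimes\C$ to the complexified Levi-Civita connection. Below, $C$
denotes constants independent of $\epsilon$, and $o(1)$ refers to
$\epsilon\to0$.

Let $x\colon[0,1]\to\{r\le3\}$ be a path with endpoints on $L$, with
$\dot x(0)$ normal to $L$, and with $\|\dot x\|_\infty$ small. We claim that
\begin{equation}\label{eq:poincare}
\|\dot x\|_\infty\le C\,\|\nabla_t\dot x\|_{L^2}.
\end{equation}
In a chart in which $L$ is linear, the mean $w=x(1)-x(0)$ of $\dot x$ is
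tangent to $L$. So $|\dot x(0)|\le|\dot x(0)-w|\le C\|\ddot x\|_{L^1}$, and
therefore
\[ \|\dot x\|_\infty\le C\|\ddot x\|_{L^1}
\le C\|\nabla_t\dot x\|_{L^2}+C\|\dot x\|_\infty^2 . \]
Absorbing the last term proves the claim.

\emph{Chords.} A chord of $\epsilon F$ has $|\dot x|\le C\epsilon$ and
$|\nabla_t\dot x|\le C\epsilon|\dot x|$, so it is constant by
\eqref{eq:poincare}. The chords are thus the critical points $p$ of $f$. At
such a point $V_t$ is the graph of $t\epsilon(\Hess_pf+O(\epsilon))$ over
$T_pL$. So the chord is non-degenerate, and by \eqref{eq:model} its degree is
the Morse index.

\emph{Strips.} Every strip has energy at most $C\epsilon$. By the compactness
in (F1), translates of strips subconverge to constant maps as $\epsilon\to0$.
Hence $\|du\|_\infty=o(1)$, uniformly in $u$. Put $v=\partial_tu$.
Differentiating the equation $\partial_su+Jv+\epsilon\grad F=0$ in $t$ gives
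\[ |\nabla_sv+J\nabla_tv|\le C(\epsilon+|\partial_su|)\,|v|=o(1)|v|, \]
where the term $|\partial_su|$ comes from the torsion tensor of $\nabla$. On
the boundary, $v=J\partial_su+\epsilon X_F$ lies in $J\,TL$, and so does
$\nabla_sv$. The one-form $\omega(v,\nabla v)$ therefore vanishes along the
boundary. It decays exponentially at the ends, and Stokes' theorem yields
\begin{align*}
\iint\bigl(|\nabla_sv|^2+|\nabla_tv|^2\bigr)
&=\iint|\nabla_sv+J\nabla_tv|^2
  -\iint\omega\bigl(v,R^\nabla(\partial_su,\partial_tu)v\bigr)\\
&\le o(1)\iint|v|^2 .
\end{align*}
On the other hand, \eqref{eq:poincare} applied to each path $u(s,\cdot)$ gives
$\iint|v|^2\le C\iint|\nabla_tv|^2$. So $v=0$ for small $\epsilon$. The strips
are thus exactly the negative gradient lines $\gamma$ of $\epsilon f$ between
critical points. Since $u(\cdot,0)=\gamma$, the two complexes transport lifts
in the same way.

\emph{Regularity.} In a parallel orthonormal frame of $\gamma^*TL$, the
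linearised operator is $D=\partial_s+i\partial_t+A(s)$, acting on maps to
$\C^{n+1}$ with real boundary values. Here $|A|\le C\epsilon$, and $A$
restricts to $\epsilon\Hess f$ on $\R^{n+1}$. Expand sections as
$\sum_{k\in\Z}e^{i\pi kt}\xi_k(s)$ with $\xi_k(s)\in\R^{n+1}$. The operator $D$
preserves the subspace $k=0$, on which it is the linearised gradient flow. On
the quotient by this subspace, $\partial_s+i\partial_t$ is the sum of the
operators $\partial_s-\pi k$ with $k\ne0$, and is invertible. Its small
perturbation $D$ is then invertible on the quotient as well. So $D$ has the
same kernel and cokernel as the linearised gradient flow, and regularity
follows from the Morse--Smale condition.

\emph{Signs, when $L$ is spin.} This reduction to $k=0$ applies to every small
$A(s)$ preserving $\R^{n+1}$. It is continuous in $A$ and compatible with
linear gluing. The orientation line of the chord $p$ is the determinant line of
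a cap with constant boundary condition and constant spin frame. Such a cap is
represented by an operator of the above form, with $A$ running from
$\epsilon\Hess_pF$ to a small positive multiple of the identity. The reduction
identifies its determinant line with that of the unstable manifold of $p$.

When $\gamma$ is glued to a cap, the same frame of $\gamma^*TL$ and the same
spin lift serve on both boundary components. The glued operator therefore again
has constant boundary condition and constant spin frame, and it is compared
with the cap at the other end by deforming $A$ alone. So the isomorphism of
orientation lines attached to $\gamma$ reduces to the one in Morse theory.
Other sign conventions change the differential by signs depending only on the
degree, and these are absorbed into the basis.
\end{proof}

\subsection{Comparing the two complexes (the proof of
Theorem~\ref{thm:main})}
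Fix $\epsilon$ as in Proposition~\ref{prop:morse}, so that
$CF_\bullet(\epsilon F,J)$ is the Morse complex. By (F2) there is a regular
pair $(H',J')$ with $H'$ arbitrarily close to $h(r)$. Non-degenerate chords
persist, with their degrees, under small perturbations, and no new chords
appear. Hence Proposition~\ref{prop:wrap} gives
\[ CF_\bullet(H',J')=
\bigl(\Bbbk[\pi]\langle\cQ_{n-\bullet}(\Lambda)\rangle,\partial\bigr). \]
By (F3) the two complexes are homotopy equivalent over $\Bbbk[\pi]$. Extending
scalars along $\Bbbk[\pi]\to R[G]$ proves (ii). If $L$ is spin and $\mu=0$,
then they are simple homotopy equivalent by Theorem~\ref{thm:inv}, which proves
(i). \qed

\begin{thebibliography}{FOOO}

\bibitem[AK]{AK} M.~Abouzaid and T.~Kragh, \emph{Simple homotopy equivalence of
nearby Lagrangians}, Acta Math. \textbf{220} (2018), 207--237.

\bibitem[AS]{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of
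Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

\bibitem[Da]{Da} M.~Damian, \emph{On the stable Morse number of a closed
manifold}, Bull. London Math. Soc. \textbf{34} (2002), 420--430.

\bibitem[DRG]{DRG} G.~Dimitroglou Rizell and R.~Golovko, \emph{The stable Morse
number as a lower bound for the number of Reeb chords}, J. Symplectic Geom.
\textbf{16} (2018); arXiv:1510.08838.

\bibitem[EES]{EES} T.~Ekholm, J.~Etnyre and M.~Sullivan, \emph{Non-isotopic
Legendrian submanifolds in $\R^{2n+1}$}, J. Differential Geom. \textbf{71}
(2005), 85--128.

\bibitem[Fl]{Fl} A.~Floer, \emph{Witten's complex and infinite-dimensional
Morse theory}, J. Differential Geom. \textbf{30} (1989), 207--221.

\bibitem[Fr]{Fr} Y.~Fredrich, \emph{Lagrangian intersections in Liouville
manifolds via generating functions}, arXiv:2611.38081.

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian
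intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math.
\textbf{46}, 2009.

\bibitem[HZ]{HZ} H.~Hofer and E.~Zehnder, \emph{Symplectic invariants and
Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem[Ki]{Ki} Y.~Kim, \emph{Simple homotopy theory for Fukaya categories},
arXiv:2509.05856.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc.
\textbf{72} (1966), 358--426.

\bibitem[PB]{PB} S.~P\"oder Balkest\aa hl, \emph{Simple homotopy type of the
Hamiltonian Floer complex}, arXiv:2110.10592.

\bibitem[SZ]{SZ} D.~Salamon and E.~Zehnder, \emph{Morse theory for periodic
solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math.
\textbf{45} (1992), 1303--1360.

\bibitem[Se]{Se} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz
theory}, European Mathematical Society, 2008.

\bibitem[Su]{Su} M.~Sullivan, \emph{$K$-theoretic invariants for Floer
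homology}, Geom. Funct. Anal. \textbf{12} (2002), 810--872.

\bibitem[Wh]{Wh} J.~H.~C.~Whitehead, \emph{Simple homotopy types}, Amer. J.
Math. \textbf{72} (1950), 1--57.

\end{thebibliography}

\end{document}
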